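\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[algo2e,linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\fro}[1]{\|#1\|_{\mathrm{F}}}

\title{Simpler Nuclear Sparsification and\\ Spectral Density Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

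\begin{document}
\maketitle

\begin{abstract}
We revisit the main results of [Jin et al., COLT 2024] on the normalized adjacency matrix of a weighted $n$-node graph. They show that a nuclear norm sparsifier with $2n\e^{-2}$ entries can be found deterministically in $O(n\e^{-2})$ time, and hence that the spectrum can be estimated to Wasserstein-1 error $\e$ in $O(n\e^{-3})$ time. We give short proofs of both results from first principles. For the first, we keep the $\lfloor\e^{-2}\rfloor$ heaviest edges in each \emph{row} and check, in one line, that each \emph{column} of the error has length at most $\e$. This also halves the number of entries. For the second, one coupling and one variance calculation analyze an explicit estimator for all $n$ and $\e$. The argument needs no moment matching theorem, no optimization step and no fast eigenvalue solver.
\end{abstract}

\section{Introduction}

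We consider the task of approximating all eigenvalues of a graph while reading only a small part of it. The standard formulation measures the average error over the spectrum of the normalized adjacency matrix.

\begin{problem}[Spectral Density Estimation (SDE)]\label{prob:sde}
Let $G$ be an undirected graph on $n$ nodes with positive edge weights, whose normalized adjacency matrix $N$ has eigenvalues $\lambda_1\le\dots\le\lambda_n$. For $\e\in(0,1)$, find $\hl_1\le\dots\le\hl_n$ with
\[
\frac1n\sum_{i=1}^n|\hl_i-\lambda_i|\le\e .
\]
\end{problem}

For unweighted graphs, Cohen-Steiner et al.\ \cite{CKSV18} compute a succinct solution in $2^{O(1/\e)}$ time, which is optimal among bounds independent of $n$ \cite{LLY26}. Braverman, Krishnan and Musco \cite{BKM22} obtained $O(n\e^{-7})$ time. Jin, Karmarkar, Musco, Sidford and Singh \cite{JKMSS24} reduced this to $O(n\e^{-3})$, for weighted graphs as well, by introducing nuclear sparsification.

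In this paper we give simpler proofs of their sparsification theorem and of the SDE bounds built on it, at full strength. Every citation below is for credit or comparison, and none is used in a proof. We do not revisit their lower bounds or their random walk model.

\subsection{A Row Truncation Approach to Nuclear Sparsification}

The notion of approximation and the access model are those of \cite{JKMSS24}.

\begin{definition}[Nuclear Sparsifier]
A sparse matrix $B\in\R^{n\times n}$ is an \emph{$\e$-additive nuclear sparsifier} of $G$ if $\|N-B\|_*\le\e n$, where $\|\cdot\|_*$ is the sum of the singular values.
\end{definition}

\begin{definition}[Adjacency Query Model]
The edges at each vertex are listed from heaviest to lightest, with ties in any fixed order. In $O(1)$ time, $\mathsf{GetNeighbor}(u,i)$ gives the weighted degree of $u$ and the $i$-th edge of its list with its weight, or reports that the list is too short.
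\end{definition}

Either part of the following statement implies the main sparsification theorem of Jin et al.\ \cite[Theorem 1.4]{JKMSS24}, in which the sparsity is $2n\e^{-2}$. Part (b) also gives the additional properties in their Theorem 2.1.

\begin{restatable}[Nuclear Sparsification]{theorem}{thmsparse}\label{thm:sparse}
For every weighted graph $G$ and $\e\in(0,1)$, each of the following can be computed deterministically in $O(n\e^{-2})$ time in the adjacency query model:
\begin{enumerate}
\item[(a)] an $\e$-additive nuclear sparsifier $B$ with at most $n\e^{-2}$ non-zero entries;
\item[(b)] a symmetric $\e$-additive nuclear sparsifier $M$ with at most $2\e^{-2}$ non-zero entries in each row, such that $\|M\|_2\le1$ and $\fro{N-M}\le\e\sqrt n$.
\end{enumerate}
\end{restatable}

\subsection{Comparison to the Earlier Sparsifier}

Jin et al.\ keep an edge if its weight is at least $\e^2/2$ times the larger of its endpoints' degrees. They order the vertices by degree, charge each deleted edge to one endpoint to bound the Frobenius error, and then pass to the nuclear norm. Their algorithm scans each list until the weights fall below a threshold.

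We share their starting point, that few edges can carry a large fraction of a degree. The simplification comes from truncating rows only. Part (a) then needs no thresholds, no ordering of the vertices and no Frobenius norm, and its queries are fixed in advance. The error bound holds for each column separately, and the nuclear norm bound is just the triangle inequality. This local guarantee fails for the threshold rule: on a large star, that rule deletes the entire column of the center, which has length $1$.

\subsection{Applications to Spectral Density Estimation}

We next recover the two SDE results of \cite[Theorems 1.8 and 1.9]{JKMSS24}.

\begin{restatable}[Randomized SDE]{theorem}{thmrand}\label{thm:rand}
In the adjacency query model, Problem~\ref{prob:sde} can be solved with probability at least $99/100$ using $O(n\e^{-2})$ queries and $O(n\e^{-3})$ time.
\end{restatable}

\begin{restatable}[Deterministic SDE]{theorem}{thmdet}\label{thm:det}
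In the adjacency query model, Problem~\ref{prob:sde} can be solved deterministically in $n\cdot2^{O(\e^{-1}\log(2/\e))}$ time.
\end{restatable}

Most of the work in the original proof of Theorem~\ref{thm:rand} lies in cited results. It applies Mirsky's inequality \cite{Mir60} and then the moment matching algorithm of \cite{BKM22}. That algorithm rests on Kantorovich--Rubinstein duality, Jackson's theorem, a decay bound for Chebyshev coefficients, a tail bound for trace estimation and an optimization step. The range $n<\e^{-2}\log^3(1/\e)$ is treated separately, by an eigenvalue solver based on fast matrix multiplication \cite{BGKS23}.

Later work has sharpened and streamlined the analysis of such algorithms \cite{CTU25,MMRS25,EKN26}. Closest to ours is the kernel polynomial method of Musco, Musco, Shah, Urschel and West \cite{MMSUW26}, which already avoids the optimization step and can output few atoms. They bound the error of a continuous density through duality and a cited Jackson-type theorem, and producing atoms is an additional step.

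Our estimator is also a kernel polynomial method \cite{WWAF06}, but it is discrete from the start. We read the kernel as a rule for moving an eigenvalue to a random grid point, and Parseval's identity gives the cost of this move. One coupling then covers sparsification, smoothing and discretization together. The sampling error needs only a variance bound. Since that bound loses no logarithms, small $n$ is no longer a special case.

The tools in this second part are classical, and what we contribute is the short route through them. The kernel is Jackson's \cite{Jac12}, and Lemma~\ref{lem:kernel} is in effect a discrete form of his theorem, in the spirit of \cite{BS74}. Its Parseval calculation is familiar from windowed phase estimation \cite{LP96}, and the link between phase estimation and Jackson's theorem appears in \cite{DdW11}. The coupling of two eigenbases is from Hoffman and Wielandt \cite{HW53}. The trace estimator is Hutchinson's \cite{Hut90}, and measuring its error on distribution functions follows \cite{CTU21}.

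\subsection{Paper Organization and Preliminaries}

\paragraph{Paper Organization.} Section~\ref{sec:sparse} proves Theorem~\ref{thm:sparse}. Section~\ref{sec:sde} proves Theorems~\ref{thm:rand} and~\ref{thm:det}.

\paragraph{Graph Notation.} We write $w_{uv}=w_{vu}$ for the weight of the edge $\{u,v\}$ and $d_u=\sum_v w_{uv}$ for the degree of $u$. Then $N_{uv}=w_{uv}/\sqrt{d_ud_v}$ on edges, and $N_{uv}=0$ elsewhere. Sums involving $w_{uv}$ range over adjacent pairs only.

\paragraph{Other Notation.} The spectral and Frobenius norms are $\|\cdot\|_2$ and $\fro{\cdot}$, the Euclidean norm is $\|\cdot\|$, and $e_v$ is a standard basis vector. The number of non-zero entries of $M$ is $\nnz(M)$. For a function $f$ we put $\|f\|_1=\int_{-1}^1|f(t)|\,dt$. The Chebyshev polynomials are given by $T_0=1$, $T_1=x$ and $T_{h+1}=2xT_h-T_{h-1}$, so that $T_h(\cos\theta)=\cos h\theta$. As in \cite{JKMSS24}, time is measured on a real RAM.\footnote{Algorithm~\ref{alg:sde} uses the cosines of multiples of $\pi/m$. If $m$ is rounded up to a power of two, these can be computed with arithmetic and square roots alone.}

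\paragraph{Preliminary Facts.} Section~\ref{sec:sde} uses the following two observations.

\begin{fact}[Parseval]\label{fact:parseval}
If $f(z)=\sum_{a=0}^{2m-1}f_az^a$, $\omega=e^{\iu\pi/m}$ and $|z|=1$, then
$\sum_{j=0}^{2m-1}|f(\omega^jz)|^2=2m\sum_a|f_a|^2$.
\end{fact}
\begin{proof}
Expand the squares and use $\sum_j\omega^{j(a-b)}=0$ for $0<|a-b|<2m$.
\end{proof}

\begin{fact}[Rounding]\label{fact:round}
Let $\lambda_1\le\dots\le\lambda_n$ lie in $[-1,1]$, and let $C(t)=\#\{i:\lambda_i\le t\}$. Let $F(t)=\sum_{j:x_j\le t}\nu_j$, where $x_j\in[-1,1]$ and the weights $\nu_j\ge0$ sum to $n$. Then the numbers $\hl_i=\min\{t:F(t)\ge i-\frac12\}$ satisfy $\sum_i|\hl_i-\lambda_i|\le2\|F-C\|_1$.
\end{fact}
\begin{proof}
The count $\widehat C(t)=\#\{i:\hl_i\le t\}=\lfloor F(t)+\frac12\rfloor$ is an integer nearest to $F(t)$. As $C(t)$ is an integer too, $|\widehat C-C|\le2|F-C|$. Both lists are sorted, so $\sum_i|\ind[\hl_i\le t]-\ind[\lambda_i\le t]|=|\widehat C(t)-C(t)|$. Now integrate over $t$.
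\end{proof}

\section{Nuclear Sparsifiers by Row Truncation}\label{sec:sparse}

In this section we prove Theorem~\ref{thm:sparse}. We begin with the structural statement, which concerns the following matrix.

\begin{algorithm2e}[ht]
\caption{Row truncation}\label{alg:trunc}
\DontPrintSemicolon
\KwIn{Adjacency query access to $G$ and an integer $k\ge1$.}
Call $\mathsf{GetNeighbor}(u,i)$ for all vertices $u$ and all $i\le k$\;
\textbf{Return:} $B$, where $B_{uv}=N_{uv}$ if $\{u,v\}$ is among the first $k$ edges at $u$, and $B_{uv}=0$ otherwise\;
\end{algorithm2e}

\begin{lemma}\label{lem:column}
Every column of $N-B$ has squared length at most $1/(k+1)$.
\end{lemma}
\begin{proof}
If the edge $\{u,v\}$ is not among the first $k$ at $u$, then $(k+1)w_{uv}\le d_u$. Hence
\[
\|(N-B)e_v\|^2=\sum_{u:\,B_{uv}=0}\frac{w_{uv}}{d_u}\cdot\frac{w_{uv}}{d_v}\le\frac1{k+1}\sum_u\frac{w_{uv}}{d_v}\le\frac1{k+1}.\qedhere
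\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
The $nk$ queries reveal every degree and every retained weight. So Algorithm~\ref{alg:trunc} takes $O(nk)$ time, and $B$ has at most $k$ non-zero entries in each row.

(a) Take $k=\lfloor\e^{-2}\rfloor$. A matrix with a single non-zero column has nuclear norm equal to the length of that column. By the triangle inequality and Lemma~\ref{lem:column},
\[
\|N-B\|_*\le\sum_v\|(N-B)e_v\|\le\frac{n}{\sqrt{k+1}}\le\e n .
\]

(b) Take $k=\lfloor2\e^{-2}\rfloor$ and $M_{uv}=\min\{B_{uv},B_{vu}\}$. This matrix is symmetric, has at most $k$ non-zero entries in each row, and is obtained from $B$ in $O(nk)$ time by bucket sorting the entries. Each entry $(N-M)_{uv}$ equals $(N-B)_{uv}$ or $(N-B)_{vu}$. Therefore $\fro{N-M}^2\le2n/(k+1)\le\e^2n$, and $\|N-M\|_*\le\sqrt n\,\fro{N-M}\le\e n$. Finally, $0\le M\le N$ entrywise, so for all $y\in\R^n$,
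\begin{equation}\label{eq:norm}
|y^\top My|\le\sum_{u,v}\frac{w_{uv}|y_uy_v|}{\sqrt{d_ud_v}}\le\sum_{u,v}\frac{w_{uv}}2\Big(\frac{y_u^2}{d_u}+\frac{y_v^2}{d_v}\Big)\le\|y\|^2 .
\end{equation}
Thus $\|M\|_2\le1$.
\end{proof}

Inequality \eqref{eq:norm} also holds with $N$ in place of $M$, so $\|N\|_2\le1$.

\section{From Sparsifiers to Spectral Density Estimates}\label{sec:sde}

In this section we construct polynomials that round a point of $[-1,1]$ to a grid, and then use them to estimate how many eigenvalues land on each grid point.

\subsection{Randomized Rounding by Polynomials}

Fix an integer $m\ge1$ and write
\[
p(z)=(1+z+\dots+z^{m-1})^2=\sum_{a=0}^{2m-2}c_az^a,\qquad \kappa=\sum_ac_a^2=\frac{2m^3+m}3 .
\]
The coefficients $c_a$ are $1,2,\dots,m,\dots,2,1$. For $0\le j<2m$, let $x_j=\cos(\pi j/m)$ and
\begin{equation}\label{eq:Q}
Q_j(x)=\frac1{2m\kappa}\sum_{a,b}c_ac_b\cos\Big(\frac{(a-b)\pi j}m\Big)\,T_{|a-b|}(x).
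\end{equation}

\begin{lemma}\label{lem:kernel}
For every $x\in[-1,1]$,
\[
Q_j(x)\ge0,\qquad\sum_jQ_j(x)=1,\qquad\sum_jQ_j(x)(x-x_j)^2\le\frac3{m^2}.
\]
\end{lemma}
\begin{proof}
Put $\omega=e^{\iu\pi/m}$ and $q_j(z)=|p(\omega^jz)|^2/(2m\kappa)$. Since $|p(e^{\iu\alpha})|^2=\sum_{a,b}c_ac_b\cos((a-b)\alpha)$, the addition formula for the cosine gives
\[
Q_j(\cos\theta)=\tfrac12\big(q_j(e^{\iu\theta})+q_j(e^{-\iu\theta})\big).
\]
It therefore suffices to prove the three claims with $q_j(z)$ in place of $Q_j(x)$, whenever $|z|=1$ and $\operatorname{Re}z=x$. The first is clear, and the second is Fact~\ref{fact:parseval} for $p$. For the third, note that $|x-x_j|\le|\bar z-\omega^j|=|1-\omega^jz|$. The polynomial $(1-z)p(z)=(1-z^m)(1+z+\dots+z^{m-1})$ has $2m$ coefficients, each $\pm1$. So Fact~\ref{fact:parseval} gives
\[
\sum_jq_j(z)\,|1-\omega^jz|^2=\frac{2m}{\kappa}\le\frac3{m^2}.\qedhere
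\]
\end{proof}

\subsection{The Estimator}

If each eigenvalue $\mu$ of $M$ moves to grid point $j$ with probability $Q_j(\mu)$, the expected number that arrive there is $\tr Q_j(M)$. Algorithm~\ref{alg:sde} estimates these traces with random signs.

\begin{algorithm2e}[ht]
\caption{Spectral density estimation}\label{alg:sde}
\DontPrintSemicolon
\KwIn{A symmetric $M\in\R^{n\times n}$ with $\|M\|_2\le1$, and integers $m,r\ge1$.}
Draw $g_1,\dots,g_r$ independently and uniformly from $\{-1,1\}^n$\;
Using the Chebyshev recurrence, compute $\tau_h=\frac1r\sum_sg_s^\top T_h(M)g_s$ for $0\le h\le2m-2$\;
Compute $\nu_j=\frac1r\sum_sg_s^\top Q_j(M)g_s$ for $0\le j<2m$, by substituting $\tau_h$ for $T_h(x)$ in \eqref{eq:Q}\;
\textbf{Return:} $\hl_i=\min\{t:F(t)\ge i-\frac12\}$ for $1\le i\le n$, where $F(t)=\sum_{j:x_j\le t}\nu_j$\;
\end{algorithm2e}

By Lemma~\ref{lem:kernel}, the matrices $Q_j(M)$ are positive semidefinite and sum to the identity. Hence the $\nu_j$ are non-negative and sum to $n$, and the output is well defined.

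\begin{lemma}\label{lem:estimator}
Algorithm~\ref{alg:sde} runs in $O(rm(n+\nnz(M))+m^3)$ time, and its output satisfies
\begin{equation}\label{eq:error}
\E\,\frac1n\sum_{i=1}^n|\hl_i-\lambda_i|\le2\left(\frac{\fro{N-M}}{\sqrt n}+\frac{\sqrt3}m+\sqrt{\frac8{nr}}\right).
\end{equation}
\end{lemma}
\begin{proof}
The $\tau_h$ take $O(rm)$ products with $M$, each $\nu_j$ takes $O(m^2)$ further operations, and the output is read off in one pass over the sorted grid. This gives the running time.

Let $C(t)=\#\{i:\lambda_i\le t\}$ and $S_t=\sum_{j:x_j\le t}Q_j(M)$. Then $\|S_t\|_2\le1$, and $F(t)=\frac1r\sum_sg_s^\top S_tg_s$ has mean $\bar F(t)=\tr S_t$. By Fact~\ref{fact:round}, it is enough to bound $\|C-\bar F\|_1+\E\|F-\bar F\|_1$.

\emph{Bias.} Take orthonormal eigenbases with $N\phi_i=\lambda_i\phi_i$ and $M\psi_\ell=\mu_\ell\psi_\ell$. Draw a triple $(i,\ell,j)$ with probability $\frac1n\langle\phi_i,\psi_\ell\rangle^2Q_j(\mu_\ell)$, and set $(X,Y,Z)=(\lambda_i,\mu_\ell,x_j)$. Both $i$ and $\ell$ are uniformly distributed, so $\Pr[X\le t]=C(t)/n$ and $\Pr[Z\le t]=\bar F(t)/n$. Since $\phi_i^\top(N-M)\psi_\ell=(\lambda_i-\mu_\ell)\langle\phi_i,\psi_\ell\rangle$, we have $\E(X-Y)^2=\fro{N-M}^2/n$. Lemma~\ref{lem:kernel} gives $\E(Y-Z)^2\le3/m^2$. By the triangle and Cauchy--Schwarz inequalities,
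\[
\frac1n\|C-\bar F\|_1\le\E\int_{-1}^1\big|\ind[X\le t]-\ind[Z\le t]\big|\,dt=\E|X-Z|\le\frac{\fro{N-M}}{\sqrt n}+\frac{\sqrt3}m .
\]

\emph{Variance.} For a random sign vector $g$, we have $g^\top S_tg-\tr S_t=2\sum_{u<v}(S_t)_{uv}\,g(u)g(v)$, and the terms of this sum are uncorrelated. Its variance is thus at most $2\fro{S_t}^2\le2n$. It follows that $\E|F(t)-\bar F(t)|\le\sqrt{2n/r}$ for each $t$. Integrating over $[-1,1]$ gives $\frac1n\E\|F-\bar F\|_1\le\sqrt{8/(nr)}$.
\end{proof}

Only the choice of parameters remains.

\thmrand*
\begin{proof}
Let $\delta=\e/600$. Compute $M$ by Theorem~\ref{thm:sparse}(b) with accuracy $\delta$, and run Algorithm~\ref{alg:sde} with $m=\lceil2/\delta\rceil$ and $r=\lceil8/(n\delta^2)\rceil$. Each of the three terms in parentheses in \eqref{eq:error} is at most $\delta$. The expected error is therefore at most $\e/100$, and Markov's inequality gives the success probability.

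Only the construction of $M$ makes queries. Because $\nnz(M)\le\min\{2n\delta^{-2},n^2\}$,
\[
r\,(n+\nnz(M))\le(n+2n\delta^{-2})+\frac8{n\delta^2}\cdot2n^2=O(n\delta^{-2}).
\]
So the total time is $O(n\e^{-3})$ for all $n$ and $\e$.
\end{proof}

\thmdet*
\begin{proof}
Let $\delta=\e/4$, choose $M$ and $m$ from $\delta$ as above, and use the exact values $\tau_h=\tr T_h(M)$ in Algorithm~\ref{alg:sde}. Then $F=\bar F$, so Fact~\ref{fact:round} and the bias bound give error at most $4\delta=\e$. Each row of $M$ has at most $k=\lfloor2\delta^{-2}\rfloor$ non-zero entries, so $T_h(M)e_v$ has at most $(k+1)^h$. For each vertex $v$, the recurrence thus yields all the diagonal entries $T_h(M)_{vv}$ with $h\le2m-2$ in $(k+1)^{O(m)}=2^{O(\e^{-1}\log(2/\e))}$ time.
\end{proof}

\end{document}
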